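# The Rational Homology of the Space of Holomorphic Maps from a Hyperelliptic Curve to a Complex Projective Space

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $M_g$ be a compact Riemann surface of genus $g$. Segal [S] showed that the inclusion $Hol_k^*(M_g,\mathbf P^n)\subset Map_k^*(M_g,\mathbf P^n)$, of based holomorphic maps of degree $k$ in based continuous maps, is a homology equivalence up to dimension $(k-2g)(2n-1)$. More recent treatments of this stable range are [B] and [A]. For hyperelliptic curves Kallel and Milgram [KM, 15.1] went beyond it: when $k\ge 2g$ and $n>2$, the inclusion is injective on rational homology in every dimension. We know of no other proof of their theorem. This paper gives a short one, which also covers $k=2g-1$ (as announced in the introduction of [KM]) and $n=2$.

**Theorem** 5.1: *Let $M_g$ be elliptic or hyperelliptic, and let $k\ge 2g-1$ and $n\ge 2$. Then*
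$$H_*(Hol_k^*(M_g,\mathbf P^n);\mathbf Q)\longrightarrow H_*(Map_k^*(M_g,\mathbf P^n);\mathbf Q)$$
*is injective.*

The argument of [KM] compactifies the space of maps over the Jacobian and models the boundary by a bar construction. It then requires several spectral sequences, the homology of the Brill–Noether loci, an inductive calculation of $Ext$-groups, Segal's theorem, and collapse theorems for divisor spaces. None of these is used here.

We send a map to its divisor of poles $D$. The fiber over $D$ is the complement of an arrangement of linear subspaces, so its homology is given by the Orlik–Solomon theorem. As $D$ varies, these homology groups form sheaves $\mathcal H^m$. They lie in the sheaves $\mathcal C_0^m$ of all alternating functions of $m$ poles, and the main step is

**Proposition** 3.4: *The inclusion $\mathcal H^m\subset\mathcal C_0^m$ is injective on cohomology with compact supports.*

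This rests on an elementary lemma about divisors on a hyperelliptic curve, (2.2). In §4 we show that the Orlik–Solomon generators make sense for continuous maps. A Leray–Hirsch argument in §5 then proves the theorem, and gives a closed formula for the Betti numbers as a by-product.

Several of the ideas have earlier sources. The description of maps by their poles is that of [S], [Gr] and [H]. Applying the Lefschetz property to the class of the hyperelliptic pencil, as we do in (2.2b), is taken from [KM, §13]. Related calculations inside the Jacobian are in [N] and [BD]. The alternating complexes of §3 are of the kind studied in [B], and Orlik–Solomon algebras appear in a Leray spectral sequence in [T].

## §1. Preliminaries on Poles and Arrangements

It is enough to prove the theorem with real coefficients, which we use throughout. Fix $g\ge1$, $k\ge 2g-1$, $n\ge2$, and a holomorphic map $x\colon M_g\to\mathbf P^1$ of degree two with involution $\iota$. Based maps send $p\in M_g$ to $*=[1:0:\cdots:0]$. We abbreviate the two based spaces to $Hol\subset Map$.

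The choice of $p$ does not matter. Pull back the principal bundle $U(n+1)\to\mathbf P^n$, $A\mapsto A(*)$, to the space of unbased maps of degree $k$ by evaluation at $p$. The rule $(f,A)\mapsto(A^{-1}f,A)$ identifies the total space with $Map\times U(n+1)$, and the part over the holomorphic maps with $Hol\times U(n+1)$. Evaluations at different points are homotopic, so they give isomorphic bundles. By the Künneth theorem we may therefore assume that $p$ is a ramification point and that $x(p)=\infty$.

Put $U=M_g-p$, and let $B_i=SP^i(U)$ be the manifold of effective divisors of degree $i$ on $U$ (empty if $i<0$). For $E\in B_i$ let $V_E=H^0(\mathcal O(E-p))$. Since $H^0(\mathcal O(E))=\mathbf C\oplus V_E$, the Riemann–Roch theorem gives
$$\dim V_E=i-g+h^0(K-E).\tag{1.1}$$
In particular the $V_D$, for $D\in B_k$, form a vector bundle $V$ of rank $k-g$. Each $z\in\operatorname{supp}D$ gives a linear form $\ell_z\colon V_D\to\mathcal O(D)|_z\cong\mathbf C$ by evaluation.

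A point of $Hol$ is a map $f=[1:f_1:\cdots:f_n]$ with $f_j\in V_D$, where $D\in B_k$ is the pullback under $f$ of the hyperplane at infinity. The only condition on the $f_j$ is that $\ell_z(f)=(\ell_zf_1,\dots,\ell_zf_n)$ be nonzero for each $z\in \operatorname{supp}D$. Thus $Hol$ is open in $V^{\oplus n}$, and $f\mapsto D$ is a submersion $\pi\colon Hol\to B_k$ with (possibly empty) fibers
$$Y_D=\{f\in V_D^{\,n}\mid \ell_z(f)\neq0\text{ for all }z\in\operatorname{supp}D\}.$$

Let $\sigma$ be the standard generator of $H^{2n-1}(\mathbf C^n-0)$. We need the following general fact.

**Theorem** 1.2 (Orlik–Solomon [OS] for $n=1$; see [CCX, §2] for all $n$): *Let $(\ell_z)$ be a finite family of linear forms on a finite-dimensional complex vector space $V_0$. Let $Y\subset V_0^{\,n}$ be the set on which no $\ell_z\colon V_0^{\,n}\to\mathbf C^n$ vanishes. Then $e_z\mapsto\ell_z^*\sigma$ maps the exterior algebra on generators $e_z$ onto $H^*(Y)$. The kernel is the ideal generated by the $\partial e_S$, where $S$ indexes a linearly dependent subfamily, $e_S=\prod_{z\in S}e_z$, and $\partial$ is the derivation with $\partial e_z=1$.*

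(The usual statement is for distinct hyperplanes. Proportional forms just add the relation $e_z=e_{z'}$, and a zero form makes both algebras zero.)

Call such a set $S$ *dependent*. The identity $e_z\,\partial e_S=e_S-\partial(e_ze_S)$ shows that the kernel is spanned by the $e_S$ and $\partial e_S$ with $S$ dependent. The dual of the exterior algebra consists of the alternating functions $\phi(z_1,\dots,z_m)$, and the transpose of $\partial$ is the simplicial coboundary $d$. Hence we have

**Corollary** 1.3: *The homology of $Y_D$ lies in the dimensions $m(2n-1)$. Pairing with the classes $\ell_{z_1}^*\sigma\cdots\ell_{z_m}^*\sigma$ identifies $H_{m(2n-1)}(Y_D)$ with the space of alternating functions $\phi$ on $(\operatorname{supp}D)^m$ such that both $\phi$ and $d\phi$ vanish on dependent sets.*

## §2. Divisors on a Hyperelliptic Curve

An effective divisor on $U$ can be written uniquely as $E=E'+x^*G$, where $G$ is an effective divisor on $\mathbf C$, and $E'$ is effective and contains no divisor $z+\iota z$. Put $s(E)=\deg G$, and for $r\ge0$ let
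$$F_i^r=\{E\in B_i\mid s(E)\ge r\}.$$
This closed subspace is the image of the proper map
$$\mu\colon B_{i-2r}\times SP^r(\mathbf C)\longrightarrow B_i,\qquad (E,G)\mapsto E+x^*G .$$

**Lemma** 2.1: *Let $D\in B_k$. A set $S$ of $m$ points of $\operatorname{supp}D$ is dependent if and only if $s(D-S)\ge k-g+1-m$.*

**Proof:** Put $E=D-S=E'+x^*G$. The common kernel of the $\ell_z$, $z\in S$, is $V_E$, which has codimension $m-h^0(K-E)$ by (1.1). So $S$ is dependent exactly when a nonzero holomorphic differential vanishes on $E$.

Write $U$ as $y^2=\prod_1^{2g+1}(x-c_j)$. The holomorphic differentials are the $R(x)\,dx/y$ with $\deg R\le g-1$, and $dx/y$ has no zeros on $U$. The function $R(x)$ vanishes on $E$ if and only if the polynomial $R$ vanishes on $x_*E'+G$. This divisor has degree $k-m-s(E)$, so the condition is $k-m-s(E)\le g-1$. ∎

**Lemma** 2.2:

(a) *The map $\mu^*\colon H_c^*(F_i^r)\to H_c^*(B_{i-2r}\times SP^r(\mathbf C))$ is an isomorphism.*

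(b) *The restriction $H^*_c(B_i)\to H_c^*(F_i^r)$ is onto if $i\le g+r$.*

**Proof:** (a) Filter $F_i^r$ by the $F_i^s$, $s\ge r$. The difference $F_i^s-F_i^{s+1}$ is $B'\times SP^s(\mathbf C)$, where $B'=B_{i-2s}-F^1_{i-2s}$. Over it, $\mu$ is the identity of $B'$ times the addition map
$$SP^{s-r}(\mathbf C)\times SP^r(\mathbf C)\longrightarrow SP^s(\mathbf C).$$
This is a proper map $\mathbf C^s\to\mathbf C^s$ of degree $\binom sr\ne0$, so it is an isomorphism on $H_c^*$. The five lemma gives (a).

(b) By (a), we must show that $\mu_*$ is injective on Borel–Moore homology $\bar H_*$, the dual of $H_c^*$. Under addition of divisors, $\bigoplus_i\bar H_*(B_i)$ is the free graded commutative algebra on $\bar H_*(U)=H_1(M_g)\oplus\mathbf R[U]$. So, writing $\Lambda^j=\Lambda^jH_1(M_g)$,
$$\bar H_*(B_i)=\bigoplus_{j\le i}\Lambda^j\cdot[U]^{i-j}.$$

Let $a_1,b_1,\dots,a_g,b_g$ be a symplectic basis of $H_1(M_g)$. Up to sign, the diagonal of $U\times U$ has class $\sum(a_j\otimes b_j-b_j\otimes a_j)$. So does the graph of $\iota$, since $\iota_*=-1$ on $H_1$. This graph maps with degree two onto the curve $F_2^1\cong\mathbf C$ in $B_2$, whose class is therefore $\theta=\pm\sum a_jb_j$.

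It follows that $\mu_*$ is multiplication by $\theta^r/r!$ on $\bar H_*(B_{i-2r})$. The Lefschetz isomorphism $\theta^{g-j}\colon\Lambda^j\to\Lambda^{2g-j}$ of linear algebra (see [GH, §0.7]) shows that $\theta^r$ is injective on $\Lambda^j$ for $j\le g-r$. Here $j\le i-2r\le g-r$. ∎

## §3. The Homology Sheaves of the Pole Map

For a sheaf $\mathcal F$ on $B_k$ we write $H_c^*(\mathcal F)=H^*_c(B_k;\mathcal F)$. Take the direct image of the constant sheaf under the finite map
$$U^m\times F^r_{k-m}\longrightarrow B_k,\qquad (z_1,\dots,z_m;E)\mapsto z_1+\cdots+z_m+E,$$
and let $\mathcal C_r^m$ be the summand that is alternating in the $z_j$. Then
$$H_c^*(\mathcal C_r^m)=H_c^*(U^m)^{\rm alt}\otimes H_c^*(F^r_{k-m}).\tag{3.1}$$
The face maps, which move one $z_j$ into $E$, define a coboundary $d\colon\mathcal C_r^m\to\mathcal C_r^{m+1}$. We denote its kernel by $\mathcal Z_r^m$. The stalk of $\mathcal C_r^\bullet$ at $D$ is the augmented cochain complex of the simplicial complex
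$$\Delta_r(D)=\{S\subset\operatorname{supp}D\mid s(D-S)\ge r\},$$
graded by the number $m$ of vertices.

For $r=0$ this complex is a full simplex, and the sheaf map
$$(h\phi)(z_1,\dots,z_{m-1};E)=\frac1k\sum_{z\in E}\phi(z,z_1,\dots,z_{m-1};E-z),\tag{3.2}$$
with the points of $E$ counted with multiplicity, satisfies $dh+hd=1$. Indeed, on the stalk at $D$ it is the average of the cone operators of the $k$ points of $D$. The same construction contracts the corresponding complex $\mathcal C_0^\bullet$ on any $B_l$ with $l\ge1$.

**Lemma** 3.3: *Suppose that $m\ge1$ and $m>k/2-r$. Then*

(a) *the complex of sheaves $\mathcal C_r^\bullet$ is exact at $\mathcal C_r^m$;*

(b) *the map $d\colon H_c^*(\mathcal C_r^{m-1})\to H_c^*(\mathcal Z_r^m)$ is onto.*

**Proof:** We may assume $2r<k$, since otherwise $\mathcal C_r^m=0$.

(a) Let $D=D'+x^*G$. Inspecting one fiber of $x$ at a time, we find
$$s(D-S)=s(D)-\#\,x(S\setminus\operatorname{supp}D').$$
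If $D'\neq0$, then either the stalk at $D$ is zero or $\Delta_r(D)$ is a cone with apex any point of $D'$.

If $D'=0$, then $\Delta_r(D)$ consists of the $S$ with $\#\,x(S)\le k/2-r$. Choose one point of $D$ over each point of $G$, and let $\gamma$ send each vertex to the chosen point in its fiber. If $S$ is a simplex, so is $S\cup\gamma(S)$. Hence $\gamma$ is a deformation retraction onto a subcomplex whose simplices have at most $k/2-r<m$ vertices.

(b) The map $\mu$ commutes with the face maps. So (3.1) and (2.2a) give an isomorphism of complexes
$$H_c^*(\mathcal C_r^\bullet)\cong H_c^*(B_{k-2r};\mathcal C_0^\bullet)\otimes H_c^*(SP^r(\mathbf C)),$$
and the complex on the right is exact by (3.2).

Now use downward induction on $m$, the case $m>k$ being trivial. By (a), the sequence
$$0\to\mathcal Z_r^m\to\mathcal C_r^m\to\mathcal Z_r^{m+1}\to0$$
is exact, and by induction its connecting homomorphisms vanish. So $H_c^*(\mathcal Z_r^m)$ injects into the kernel of $d$ on $H_c^*(\mathcal C_r^m)$. We have just seen that this kernel is the image of $H_c^*(\mathcal C_r^{m-1})$. ∎

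Put $r(m)=\max(k-g+1-m,\,0)$. By (2.1), the natural map $\rho\colon\mathcal C_0^m\to\mathcal C^m_{r(m)}$ restricts a cochain to the dependent sets. Define
$$\mathcal H^m=\{\phi\in\mathcal C_0^m\mid\rho\phi=0,\ \rho\, d\phi=0\}.$$
By (1.3), the stalk of $\mathcal H^m$ at $D$ is $H_{m(2n-1)}(Y_D)$.

**Proposition** 3.4: *The inclusion $\mathcal H^m\subset\mathcal C_0^m$ is injective on cohomology with compact supports.*

**Proof:** A set containing a dependent set is dependent, so $h$ preserves the kernel of $\rho$. Since $dh=1-hd$, both $d$ and $h$ preserve $\mathcal H^\bullet$. Put $\mathcal N^m=\mathcal H^m\cap\mathcal Z_0^m$. Then $\phi\mapsto(dh\phi,d\phi)$ identifies our inclusion with the direct sum of $\mathcal N^m\subset\mathcal Z_0^m$ and $\mathcal N^{m+1}\subset\mathcal Z_0^{m+1}$. So it is enough to treat the inclusions $\mathcal N^m\subset\mathcal Z_0^m$.

The sheaf $\mathcal N^m$ is zero if $m=0$ or $m>k-g$. For the other $m$, put $r=r(m)=k-g+1-m$. Then $\mathcal N^m$ is the kernel of the bottom arrow in the commutative square
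$$\begin{matrix}\mathcal C_0^{m-1}&\longrightarrow&\mathcal C_r^{m-1}\\ \downarrow{\scriptstyle d}&&\downarrow{\scriptstyle d}\\ \mathcal Z_0^m&\longrightarrow&\mathcal Z_r^m.\end{matrix}$$
The top arrow is onto. It is also onto on $H_c^*$ by (3.1) and (2.2b), because $k-m+1=g+r$. The right arrow has the same two properties by (3.3), because $k>2g-2$ says precisely that $m>k/2-r$. Hence the bottom arrow has both properties, and the long exact sequence shows that $H_c^*(\mathcal N^m)\to H_c^*(\mathcal Z_0^m)$ is injective. ∎

## §4. Some Classes on the Space of Continuous Maps

Let $W=\{(f,z)\in Map\times U\mid f(z)\ne *\}$.

**Lemma** 4.1: *There is a class $\omega\in H^{2n-1}(W)$ which, for all $D\in B_k$ and $z\in\operatorname{supp}D$, pulls back to $\ell_z^*\sigma$ under the map $Y_D\to W$, $f\mapsto(f,z)$.*

**Proof:** Let $L$ be the pullback of $\mathcal O(1)$ to $Map\times U$ by evaluation, and fix $z_0\in U$. Evaluation at $z_0$ is homotopic to evaluation at $p$, which is constant. So $L$ has a nowhere zero section $v$ over $Map\times z_0$, and consequently $c_1(L)\in H^1(Map)\otimes H^1(U)$.

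As $H^2(U)=0$ and $n\ge2$, the Euler class $c_1(L)^n$ vanishes. Hence the complement of the zero section in $L^{\oplus n}$ carries a class $\tilde\omega$ which restricts to $\sigma$ on each fiber. Subtracting a class pulled back from $Map$, we may assume that $\tilde\omega$ vanishes on the section $(v,0,\dots,0)$. The last $n$ homogeneous coordinates form a nowhere zero section of $L^{\oplus n}$ over $W$. Let $\omega$ be the pullback of $\tilde\omega$ by this section.

Over $Y_D\times U$ the bundle $L$ is pulled back from $\mathcal O(D)|_U$, which has a nowhere zero continuous section $v'$. Over $Y_D\times z_0$ the linear homotopy from $(v,0,\dots,0)$ to $(0,\dots,0,v')$ avoids zero. So $\tilde\omega$ vanishes on the latter section over $Y_D\times z_0$, and hence over every $Y_D\times z$. In the trivialization given by $v'$, this says that $\tilde\omega=1\times\sigma$ over $Y_D\times z$, and the lemma follows. ∎

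Now order the poles. Let $X=Hol\times_{B_k}U^k$, which is open in a complex vector bundle over $U^k$. Let $q\colon X\to Hol$ be the quotient by the symmetric group $\mathcal S_k$. Define $\tau_i\colon X\to W$ by $\tau_i(f,z_1,\dots,z_k)=(f,z_i)$. For homogeneous classes $\alpha_1,\dots,\alpha_j\in H^*(W)$, put
$$[\alpha_1,\dots,\alpha_j]=\sum\tau_{i_1}^*\alpha_1\cdots\tau_{i_j}^*\alpha_j\in H^*(X),$$
where the sum runs over all sequences of distinct indices.

**Lemma** 4.2: *Every class $[\alpha_1,\dots,\alpha_j]$ is pulled back from $Map$.*

**Proof:** We have
$$[\alpha_1,\dots,\alpha_j]\,[\alpha]=[\alpha_1,\dots,\alpha_j,\alpha]+\sum_i\pm[\alpha_1,\dots,\alpha_i\alpha,\dots,\alpha_j],$$
so by induction it is enough to treat $[\alpha]=\sum_i\tau_i^*\alpha$.

Let $Z\subset Map\times M_g$ be the preimage of the hyperplane at infinity under evaluation, and let $u$ be the pullback of the Thom class of that hyperplane. The closed set $Z$ lies in the open set $W$. By excision, $\alpha u\in H^*(W,W-Z)$ defines a class on $Map\times M_g$. Take its slant product with $[M_g]$.

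On $X\times M_g$ the hyperplane pulls back to the divisor $\Gamma_1+\cdots+\Gamma_k$, where $\Gamma_i$ is the graph of $z_i\colon X\to M_g$. So $u$ pulls back to the sum of the Thom classes of the $\Gamma_i$. Since $\alpha$ restricts to $\tau_i^*\alpha$ on $\Gamma_i\cong X$, the class $(\alpha u)/[M_g]\in H^*(Map)$ pulls back to $\sum_i\tau_i^*\alpha$. ∎

## §5. The Rational Homology of the Space of Holomorphic Maps

**Theorem** 5.1: *Let $M_g$ be elliptic or hyperelliptic, and let $k\ge2g-1$ and $n\ge2$. Then $H_*(Hol_k^*(M_g,\mathbf P^n);\mathbf Q)\to H_*(Map_k^*(M_g,\mathbf P^n);\mathbf Q)$ is injective.*

**Proof:** Represent the classes $\tau_i^*\omega$ by closed forms $w_i$ on $X$. By averaging, we may assume that $\mathcal S_k$ permutes these forms. We use the following complexes of fine sheaves on $B_k$, described by their sections over an open set $O$.

- $\mathcal A$ consists of the forms on $\pi^{-1}(O)$ whose support is proper over $O$. Its cohomology sheaves are the $R^j\pi_!\mathbf R$. Their stalks are $H_c^j(Y_D)\cong H_{2n(k-g)-j}(Y_D)$.
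- $\mathcal D_m$, for $0\le m\le k$, consists of the forms on the preimage of $O$ in $U^k$ which are alternating in the first $m$ points and symmetric in the others. It is a resolution of $\mathcal C_0^m$.

Since the $w_i$ have odd degree, integration along the fibers of $X\to U^k$ gives chain maps
$$\Phi_m\colon\mathcal A\to\mathcal D_m,\qquad \xi\mapsto\int_{X/U^k}q^*\xi\wedge w_1\wedge\cdots\wedge w_m.$$
Regrade each $\mathcal D_m$ so that $\Phi_m$ has degree zero, and let $\Phi\colon\mathcal A\to\bigoplus_m\mathcal D_m$ be the resulting map. By (4.1) and (1.3), the map that $\Phi$ induces on cohomology sheaves is the inclusion $\bigoplus\mathcal H^m\subset\bigoplus\mathcal C_0^m$.

Compare the spectral sequences for hypercohomology with compact supports. That of $\mathcal A$ is the Leray spectral sequence converging to $H_c^*(Hol)$. That of $\bigoplus\mathcal D_m$ collapses at $E_2$, because each summand has only one cohomology sheaf. By (3.4), $\Phi$ is injective on $E_2$. So the Leray spectral sequence collapses too, $\Phi$ is injective on $E_\infty$, and therefore
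$$\Phi\colon H_c^*(Hol)\longrightarrow\bigoplus_mH_c^*(\mathcal C_0^m)\subset\bigoplus_m H_c^*(U^k)$$
is injective.

Let $c\in H_*(Hol)$ be nonzero, with Poincaré dual $\xi\in H_c^*(Hol)$, and choose $m$ with $\Phi_m\xi\ne0$. By Poincaré duality on $U^k$, there are classes $\eta_1,\dots,\eta_k\in H^*(U)$ with
$$\int_Xq^*\xi\cdot\beta\neq0,\qquad\text{where }\ \beta=\tau_1^*\omega\cdots\tau_m^*\omega\cdot z_1^*\eta_1\cdots z_k^*\eta_k.$$
Since $z_i$ factors through $\tau_i$, we can write $\beta=\pm\tau_1^*\alpha_1\cdots\tau_k^*\alpha_k$. The group $\mathcal S_k$ fixes $q^*\xi$ and the orientation of $X$. So the integral stays nonzero when $\beta$ is replaced by its symmetrization $\pm[\alpha_1,\dots,\alpha_k]$. By (4.2) this is the pullback of a class on $Map$, which thus pairs nontrivially with the image of $c$. ∎

The collapse also determines the Betti numbers. Define polynomials $P_j(t)$ and $Q_j(t)$, zero for $j<0$, by
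$$\sum_jP_jT^j=\frac{1+T}{(1-tT)^{2g}},\qquad\sum_jQ_jT^j=\frac{(1+tT)^{2g}}{1-T}.$$
They are the Poincaré polynomials of $H^*(U^j)^{\rm alt}$ and $H^*(B_j)$.

**Corollary** 5.2: *Under the hypotheses of (5.1), the Poincaré polynomial of $Hol_k^*(M_g,\mathbf P^n)$ is*
$$(1+t^{2n-1})\sum_{m=1}^{k-g}t^{(m-1)(2n-1)}\sum_{j=m}^k(-1)^{j-m}P_j\left(Q_{k-j}-t^{2r(m)}Q_{k-j-2r(m)}\right).$$

**Proof:** Write $\langle\mathcal F\rangle=\sum_it^i\dim H_c^{2k-i}(\mathcal F)$. By the collapse, the polynomial is $\sum_mt^{m(2n-1)}\langle\mathcal H^m\rangle$. The proof of (3.4) gives
$$\langle\mathcal H^m\rangle=\langle\mathcal N^m\rangle+\langle\mathcal N^{m+1}\rangle,\qquad \langle\mathcal N^m\rangle=\langle\mathcal Z_0^m\rangle-\langle\mathcal Z^m_{r(m)}\rangle.$$
For $r=0$ and for $r=r(m)$ we have $\langle\mathcal Z_r^m\rangle=\sum_{j\ge m}(-1)^{j-m}\langle\mathcal C_r^j\rangle$, by (3.2) and (3.3) respectively. Finally, $\langle\mathcal C_r^j\rangle=t^{2r}P_jQ_{k-j-2r}$ by (3.1) and (2.2a). ∎

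**Example** 5.3: For $g=2$ and $k=3$ the formula gives $(1+t^{2n-1})(1+4t+5t^2)$.
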